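\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z_{\ge 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Extremal Proof of the Surjectivity of Pak-Stanley Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak and Stanley labeled the regions of the $k$-Shi arrangement bijectively by $k$-parking functions. Building on work of Hopkins and Perkinson, Mazin extended the labeling to arrangements associated with oriented multigraphs and proved that every parking function of the multigraph occurs as a label. We prove Mazin's theorem by a single extremal choice: among all correct ways to choose some of the coordinates of a point, one that maximizes a certain binary fraction leaves no coordinate out. We also deduce the bijectivity of the original labeling without counting regions or parking functions.
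\end{abstract}

\maketitle

\section*{Introduction}

The Shi arrangement first appeared in \cite{Sh86}, in connection with cells of affine Weyl groups. Pak and Stanley attached to each of its regions a parking function that counts, index by index, the hyperplanes between that region and a base region. Stanley \cite{St98} showed that this labeling is a bijection, for all $k$-Shi arrangements. Duval, Klivans, and Martin \cite{DKM11} conjectured that its analogue for a graph is surjective, and Hopkins and Perkinson \cite{HP16} proved this. Mazin \cite{Ma17} then established surjectivity for every finite arrangement of hyperplanes $x_i-x_j=a$ with $a>0$.

We know of two proofs of Mazin's theorem, and each verifies an algorithm. The proof in \cite{Ma17}, which streamlines that of \cite{HP16}, walks from the base region to the desired one, a wall at a time. It maintains three invariants along the walk and uses a ray to find a suitable wall at each step. Bernardi and Goregaokar \cite{BG26} reduce to integer constants, encode regions by the sketches of \cite{Be18}, and build the required sketch with a queue.

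The purpose of this note is to give a simpler proof. We choose a partial solution that is extremal, and observe that a missing coordinate could be used to improve it. Whatever the new coordinate might disturb is thrown away. This makes it unnecessary to select the right next step or to protect later steps by invariants. The argument takes place on the real line, so it involves no walls or adjacent regions, and it applies directly to arbitrary real constants.

Two of its ingredients are borrowed. Reading the numbers $x_j+a$ in increasing order is the device behind the diagrams of Athanasiadis and Linusson \cite{AL99} and the sketches of \cite{Be18,BG26}, although we need none of the results about them. Applying the parking condition to the vertices not yet treated is the idea of Dhar's burning algorithm \cite{Dh90}, and it appears in all the proofs above.

Section \ref{Section: Shi} recalls the labeling of the $k$-Shi arrangement, and Section \ref{Section: Multigraph} its multigraph version. In Section \ref{Section: Proof} we prove surjectivity. We end with a short injectivity argument, adapted from Mazin and Miller \cite{MM18}, which completes the proof of Stanley's theorem. No outside result is used.

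\section{Pak-Stanley Labeling of Shi Arrangements}\label{Section: Shi}

Write $[n]:=\{1,\ldots,n\}$. For distinct $i,j\in[n]$ and $a\in\RR$, put
$$
H_{ij}^a:=\{x\in\RR^n: x_i-x_j=a\}.
$$
The {\it regions} of an arrangement are the connected components of its complement. All our hyperplanes are parallel to $(1,\ldots,1)$, so nothing changes if one restricts to the subspace $x_1+\ldots+x_n=0$, as in \cite{Ma17}.

\begin{definition}
The {\it $k$-Shi arrangement} consists of the hyperplanes $H_{ij}^l$ with $i<j$ and $l\in\{-k+1,\ldots,k\}$. Its {\it base region} is $\{x_1>\ldots>x_n>x_1-1\}$.
\end{definition}

\begin{definition}
A {\it $k$-parking function} is a map $f:[n]\to\ZZ$ such that every non-empty $I\subset[n]$ has an element $i$ with $f(i)\le k(n-\sharp I)$.
\end{definition}

To label a region, start with the zero function and go through the hyperplanes $H_{ij}^l$, $i<j$, that separate it from the base region. Each adds $1$ to the value at $i$ if $l>0$, and to the value at $j$ if $l\le 0$.

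\begin{theorem}[\cite{St98}]\label{Theorem: Stanley}
This rule maps the regions of the $k$-Shi arrangement bijectively onto the $k$-parking functions.
\end{theorem}

\section{Multigraph Arrangements and $G$-parking Functions}\label{Section: Multigraph}

From now on, $\A$ is a finite set of hyperplanes $H_{ij}^a$ with real constants $a>0$. Its oriented multigraph $G$ has vertex set $[n]$ and one edge $i\to j$ for each $H_{ij}^a\in\A$. Such a hyperplane separates a point $x$ from the origin exactly when $x_j+a<x_i$.

\begin{definition}
The {\it label} of a region $R$ of $\A$ is the function
$$
\lambda_R(i):=\sharp\{(j,a): H_{ij}^a\in\A,\ x_j+a<x_i\},
$$
where $x$ is any point of $R$.
\end{definition}

\begin{definition}
A {\it $G$-parking function} is a map $f:[n]\to\ZZ$ such that every non-empty $I\subset[n]$ has an element $i$ with at least $f(i)$ edges going from $i$ to $[n]\setminus I$.
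\end{definition}

\begin{remark}
The arrangements of \cite{HP16} are, up to translation, those for which $G$ comes from a simple graph by replacing every edge with two opposite arrows.
\end{remark}

\section{Partial Placements and Surjectivity}\label{Section: Proof}

\begin{lemma}[\cite{Ma17}]\label{Lemma: parking}
Every label $\lambda_R$ is a $G$-parking function.
\end{lemma}

\begin{proof}
Take $x\in R$. Given a non-empty $I\subset[n]$, choose $i\in I$ with the smallest $x_i$. Each pair $(j,a)$ counted by $\lambda_R(i)$ has $x_j<x_i$, so it gives an edge from $i$ to $[n]\setminus I$.
\end{proof}

\begin{theorem}[\cite{Ma17}]\label{Theorem: surjectivity}
Every $G$-parking function $f$ is the label of a region of $\A$.
\end{theorem}

The proof works with generic points that may have some coordinates missing. Let $C$ be the finite set consisting of $0$ and the constants of $\A$.

\begin{definition}
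A {\it placement} is a family of real {\it coordinates} $(x_j)_{j\in J}$, indexed by a subset $J\subset[n]$, such that the numbers $x_j+c$ with $j\in J$ and $c\in C$ are all distinct. For each $H_{ij}^a\in\A$ with $j\in J$, the coordinate $x_j$ puts an {\it $i$-mark} at the point $x_j+a$, whether or not $i\in J$.
\end{definition}

Thus no mark falls on a coordinate, and for a fixed $i$ the $i$-marks are distinct points, one for each edge from $i$ to $J$.

\begin{proof}[Proof of Theorem \ref{Theorem: surjectivity}]
Call a placement {\it good} if, for every $i\in J$, exactly $f(i)$ of the $i$-marks lie to the left of $x_i$. The empty placement is good, and a good placement with $J=[n]$ is a point in a region labeled $f$. Read the line from left to right, writing $1$ at each coordinate and $0$ at each marked point, and let $w=0.w_1w_2\ldots$ be the binary fraction with these digits. There are at most $n+\sharp\A$ digits, so we can choose a good placement with the largest $w$.

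Suppose that $J\ne[n]$. By the parking condition for $I=[n]\setminus J$, there is an $i\notin J$ for which the number of $i$-marks is at least $f(i)$. Put $x_i$ just to the left of the $(f(i)+1)$-st $i$-mark, with no coordinate or mark in between. If there is no such mark, put $x_i$ to the right of all coordinates and marks. In both cases we have an interval to choose from, and all but finitely many choices give a placement.

Now erase every coordinate greater than $x_i$, along with the marks it has put. A mark lies to the right of the coordinate that puts it, so nothing has changed to the left of $x_i$. Hence the new placement is good. The digits read before $x_i$ are also unchanged, and the next digit, which was $0$ or absent, is now $1$. So $w$ has increased, a contradiction.
\end{proof}

Figure \ref{Figure: placements} shows the improvement step repeated until all the coordinates are placed.

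\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1.7cm,y=1.25cm]
\foreach \r in {0,-1,-2,-3}{
  \draw (-0.3,\r)--(5.3,\r);
}
\foreach \p/\r/\n in {0/0/1, 0/-1/1, 5/-1/2, 0/-2/1, 0.5/-2/3, 0/-3/1, 0.5/-3/3, 1.75/-3/2}{
  \fill (\p,\r) circle [radius=2pt];
  \node [above] at (\p,\r) {\small $x_{\n}$};
}
\foreach \p/\r/\n in {1/0/3, 3/0/2, 1/-1/3, 3/-1/2, 1/-2/3, 1.5/-2/2, 3/-2/2, 1/-3/3, 1.5/-3/2, 3/-3/2}{
  \draw (\p,\r-0.08)--(\p,\r+0.08);
  \node [below] at (\p,\r-0.05) {\footnotesize $\n$};
}
\node [right] at (5.5,0) {\small $w=0.100$};
\node [right] at (5.5,-1) {\small $w=0.1001$};
\node [right] at (5.5,-2) {\small $w=0.11000$};
\node [right] at (5.5,-3) {\small $w=0.110010$};
\end{tikzpicture}
\end{center}
\caption{Good placements for $\A=\{H_{21}^3,H_{23}^1,H_{31}^1\}$ and $f=(0,1,0)$. A tick labeled $i$ is an $i$-mark. Inserting $x_3$ erases $x_2$. The last row is the point $(0,\frac74,\frac12)$, whose region is labeled $f$.}\label{Figure: placements}
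\end{figure}

It remains to recover Theorem \ref{Theorem: Stanley}. In \cite{Ma17} this is done by quoting that the regions and the $k$-parking functions are both counted by $(kn+1)^{n-1}$. The next lemma replaces these two enumerations. For arrangements whose hyperplanes share a point it is due to Mazin and Miller \cite{MM18}, and the proof adapts theirs.

\begin{lemma}\label{Lemma: injectivity}
Suppose that $H_{lj}^{a-b}=H_{jl}^{b-a}$ belongs to $\A$ whenever $H_{ij}^a,H_{il}^b\in\A$ with $a,b>0$ and $j\ne l$. Then distinct regions of $\A$ have distinct labels.
\end{lemma}

\begin{proof}
Let $x$ and $y$ lie in distinct regions with the same label. Let $P$ be the set of hyperplanes of $\A$ that separate $x$, but not $y$, from the origin, and define $Q$ with $x$ and $y$ exchanged. For each $i$, the sets $P$ and $Q$ contain equally many hyperplanes with first index $i$ (when written with a positive constant). In particular $P\neq\emptyset$. Choose $H_{ij}^a\in P$ with the smallest mark $x_j+a$, and take some $H_{il}^b\in Q$. Then $x_j+a<x_i<x_l+b$ and $y_l+b<y_i<y_j+a$, so
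$$
y_l-y_j<a-b<x_l-x_j.
$$
Therefore $j\ne l$ and the hypothesis applies. It forces $a\ne b$, since no hyperplane of $\A$ contains the origin. If $a>b$, then $H_{lj}^{a-b}\in P$ has the mark $x_j+a-b<x_j+a$. If $a<b$, then $H_{jl}^{b-a}\in Q$, so $P$ contains some $H_{jp}^c$, and its mark satisfies $x_p+c<x_j<x_j+a$. Both cases contradict the choice of $H_{ij}^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Stanley}]
Pass to the coordinates $z_i=nx_i+i$, whose origin lies in the base region. The hyperplane $x_i-x_j=l$, $i<j$, becomes $H_{ij}^{nl+i-j}$ if $l>0$ and $H_{ji}^{-nl+j-i}$ if $l\le0$, with a positive constant in each case. So the $k$-Shi arrangement becomes
$$
\A=\{H_{ij}^a: i\ne j,\ 0<a<kn,\ a\equiv i-j \pmod n\},
$$
and the labelings of Sections \ref{Section: Shi} and \ref{Section: Multigraph} agree. There are $k$ edges from each vertex of $G$ to each other vertex, so the $G$-parking functions are the $k$-parking functions. By Lemma \ref{Lemma: parking} and Theorem \ref{Theorem: surjectivity}, they are exactly the labels. Finally, if $H_{ij}^a,H_{il}^b\in\A$ and $j\ne l$, then $a-b\equiv l-j\pmod n$ and $0<|a-b|<kn$, so Lemma \ref{Lemma: injectivity} gives injectivity.
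\end{proof}

\end{document}
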